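\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{~$\dashv$\par\medskip}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\P{{\mathcal P}}
\def\L{\mathbf{L}}
\def\K{\mathbf{K}}
\def\R{\mathbf{R}}
\def\Th{\mathtt{Th}}
\def\Fr{\mathtt{Fr}}
\def\SL{\mathtt{S}_{\L}}
\def\TL{\mathtt{T}_{\L}}
\def\size{\mathtt{len}}
\def\NP{\mathbf{NP}}
\def\PSPACE{\mathbf{PSPACE}}
\def\NEXPTIME{\mathbf{NEXPTIME}}
\def\coNEXPTIME{\mathbf{coNEXPTIME}}
\def\EXPSPACE{\mathbf{EXPSPACE}}
\begin{document}
\title{Forbidden subframes and modal definability\\ in Euclidean modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balbiani and Tinchev have determined the extensions of $\K5$ over whose frames modal definability and correspondence are decidable.
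We give a short proof of their theorem, based on forbidden subframes.
The proof also lowers their upper bound from $\EXPSPACE$ to $\coNEXPTIME$.
\end{abstract}
Correspondence Theory. Modal definability. Euclidean frames. Forbidden subframes.

\section{Introduction}

Fix a class of frames.
A modal formula and a first-order sentence {\it correspond}\/ in this class when its members validating the former are exactly its members satisfying the latter.
A sentence is {\it modally definable}\/ in the class when some modal formula corresponds to it.
The {\it correspondence problem}\/ and the {\it modal definability problem}\/ ask to recognize such pairs and such sentences.

These notions are the subject of Correspondence Theory~\cite{vanBenthem}.
Over the class of all frames, both problems are undecidable, by the work of Chagrova (see~\cite{ChagrovChagrova}).
Over smaller classes, the answer varies.
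Modal definability is $\PSPACE$-complete over the frames of $\mathbf{S}5$~\cite{BT2006} and of $\mathbf{KD}45$~\cite{Georgiev}, and it is undecidable over the frames of $\K5$~\cite{BGT}.

Balbiani and Tinchev~\cite[Theorems~1 and~2]{BT} have settled the case of every extension $\L$ of $\K5$.
Let $\F_m^n$ consist of a cluster of $m+n$ points and of an irreflexive point that sees $m$ of them.
If $\L$ is valid in infinitely many $\F_m^n$ with $m,n\geq2$, then both problems are undecidable over the frames of $\L$.
Otherwise, both are in $\EXPSPACE$.
Their proof, the only one we know of, goes through more than fifty lemmas.

It is therefore natural to ask how much of this apparatus the theorem needs.
Our starting point is that the modal formulas valid in a Euclidean frame depend only on which finite rooted frames occur in it.
Three simplifications follow.
\begin{itemize}
\item A sentence $A$ is modally definable exactly when it is equivalent to ``no small rooted frame falsifying $A$ occurs''.
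This single test replaces the two closure conditions of~\cite{BT}, the rooted translation, and the minimality argument that makes the second condition effective.
\item In the decidable case, the accessibility relation can be read off a colouring and two nested partitions.
One swapping argument then replaces three separate reductions, each with its own Ehrenfeucht-Fra\"\i ss\'e strategy and its own bounded morphisms.
No game is played.
\item In the undecidable case, we compare the incidence frame of a graph with two copies of itself.
This replaces two interpretations by pairs modulo a congruence, hereditary undecidability, and the theorem on stable classes.
\end{itemize}
Moreover, we do not assume the finite axiomatizability of the extensions of $\K5$~\cite{NagleThomason}, nor the first-order definability result of~\cite{BGT}.
The only results we import are the two textbook facts of Section~\ref{s:prelim}.

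Several ideas are retained from~\cite{BT}: flowers and galaxies; defining a sentence by excluding its small rooted counterexamples; the shape of large galaxies in the decidable case and the order in which their parts are shrunk; and coding edges by points that see, or miss, two points of a cluster.
Other debts are recorded where they arise.

The paper is organized as follows.
Sections~\ref{s:prelim}--\ref{s:fol} contain the material on frames, modal formulas and sentences.
Section~\ref{s:def} reduces both problems to first-order validity, and Section~\ref{s:graphs} deals with undecidability.
The main result is Theorem~\ref{t:main} in Section~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

A {\it frame}\/ is a pair $\F=(W,R)$ with $W\neq\emptyset$ and $R\subseteq W\times W$.
We write $R(s)$ for the set of successors of $s$.
For non-empty $X\subseteq W$, the {\it subframe}\/ $\F|X$ is $(X,R\cap(X\times X))$; it need not be a generated subframe.
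The subframe generated by $s$ is denoted $\F_s$.
A frame is {\it Euclidean}\/ if $sRt$ and $sRu$ imply $tRu$.
A {\it graph}\/ is an irreflexive symmetric frame.

Modal formulas are built with $\Box$, and $\Diamond$ abbreviates $\neg\Box\neg$.
Sentences are first-order, with equality and one binary symbol $\R$.
For an expression $E$ of either kind, $\F\models E$ means that $E$ is valid in $\F$, $\size(E)$ is the length of $E$, and
\[
b(E)=2\,\size(E)+1.
\]
We write $\F\equiv_q\G$ when $\F$ and $\G$ satisfy the same sentences of quantifier depth at most $q$.
We use the following facts.
\begin{description}
\item[(F1)] Generated subframes, bounded morphic images and disjoint unions preserve the validity of modal formulas.
If a modal formula is valid in every $\F_s$, then it is valid in $\F$.
The frames validating $\Diamond p\rightarrow\Box\Diamond p$ are the Euclidean ones.
See~\cite[Chapters~2 and~3]{BdRV}.
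\item[(F2)] It is undecidable whether a given sentence holds in some graph.
See~\cite[Page~273]{Ershov} or~\cite[Section~5.5]{Hodges}.
\end{description}
Fact~(F2) remains true for graphs with at least $3$ vertices, since the finitely many smaller graphs can be inspected.

\section{Clusters, galaxies and flowers}\label{s:frames}

In this section, we describe Euclidean frames.
Let $\F=(W,R)$ be one.

\paragraph{Clusters and galaxies}
If $sRt$ then $tRt$, so irreflexive points have no predecessor.
On the reflexive points, $R$ is an equivalence relation, whose classes are the {\it clusters}.
If $s$ has successors, then they all lie in one cluster, denoted $C(s)$.
Otherwise, $s$ is a {\it dead end}\/ and we put $C(s)=\emptyset$.
Thus, the domain of $\F_s$ is $\{s\}\cup C(s)$, and $R(t)=C(s)$ for all $t\in C(s)$.

The {\it galaxies}\/ of $\F$ are the classes of the equivalence relation $C(s)=C(t)$.
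A galaxy is either a cluster together with the irreflexive points that see into it, or the set of all dead ends.
Points of different galaxies are unrelated.

\paragraph{Flowers and patterns}
Let $m\geq1$.
For $n\geq0$, the {\it flower}\/ $\F_m^n$ consists of the cluster $\{1,\ldots,m+n\}$ and of an irreflexive point $0$ whose successors are $1,\ldots,m$.
The flower $\F_m^{-1}$ is the cluster $\{1,\ldots,m\}$ alone.
A {\it pattern}\/ is either a flower or the {\it isolated point}\/ $(\{0\},\emptyset)$.

A flower {\it occurs}\/ in $\F$ if it is isomorphic to a subframe of $\F$.
The isolated point {\it occurs}\/ in $\F$ if $\F$ has a dead end.
The following are immediate from the description above.
\begin{description}
\item[(O1)] For $n\geq0$, $\F_m^n$ occurs in $\F$ if and only if some irreflexive $s$ has $|R(s)|\geq m$ and $|C(s)\setminus R(s)|\geq n$.
The flower $\F_m^{-1}$ occurs in $\F$ if and only if some cluster has at least $m$ points.
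\item[(O2)] Let $X$ be finite with $s\in X\subseteq\{s\}\cup C(s)$.
If $X$ meets $R(s)$, or if $s$ is a dead end, then $\F|X$ is isomorphic to a pattern occurring in $\F$.
\end{description}

\section{Propositional Modal Logic}\label{s:modal}

In this section, we show that, over Euclidean frames, modal formulas express exactly the absence of finitely many patterns.

\paragraph{Validity and patterns}
The second half of the next proof is the usual selection argument for $\K5$; compare~\cite{HalpernRego}.

\begin{lemma}\label{l:patterns}
Let $\F$ be a Euclidean frame and $\varphi$ a modal formula.
\begin{enumerate}
\item If $\F\models\varphi$, then every pattern occurring in $\F$ validates $\varphi$.
\item If $\F\not\models\varphi$, then some pattern with at most $b(\varphi)$ points occurs in $\F$ and does not validate $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A dead end generates a copy of the isolated point, so (F1) settles that case.
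Suppose a flower $\P$ is a subframe of $\F$.
Let $s$ be its point $0$ if it has one, and its point $1$ otherwise.
Then $\P$ is a subframe of $\F_s$.
Let $f$ fix the points of $\P$ and send all other points of $\F_s$ to $1$.
It maps $C(s)$ onto the cluster of $\P$, and $R(s)$ onto the set of successors of $s$ in $\P$.
Hence, $f$ is a bounded morphism from $\F_s$ onto $\P$, and (F1) applies.

(2) Fix a valuation and a point $s$ at which $\varphi$ is false.
Put into $X$ the point $s$ and, if there is one, a successor of $s$.
For each subformula $\Box\psi$ of $\varphi$ and each of the two sets $R(s)$ and $C(s)$, add a point of that set at which $\psi$ is false, if there is one.
There are fewer than $\size(\varphi)$ such subformulas, so $|X|\leq b(\varphi)$.
For $u\in X$, the set $R(u)$ is $R(s)$ or $C(s)$.
Hence, a subformula $\Box\psi$ that is false at $u$ has a witness in $R(u)\cap X$.
By induction, restricting the model to $X$ does not change the truth values of the subformulas of $\varphi$.
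Thus, $\F|X\not\models\varphi$, and (O2) applies.
\end{proof}

The formulas of the next lemma are in the spirit of Fine's subframe formulas~\cite{Fine}.
They take the place of the Jankov-Fine formulas used in~\cite{BT}.

\begin{lemma}\label{l:formulas}
For every pattern $\P$, there is a modal formula $\psi_{\P}$ that is satisfiable in a Euclidean frame if and only if $\P$ occurs in that frame.
\end{lemma}
\begin{proof}
For the isolated point, take $\Box\bot$.
For flowers, let $\pi_i$ be $p_i\wedge\bigwedge_{0\leq j<i}\neg p_j$; these formulas are pairwise incompatible.
For $\F_m^{-1}$, take $\bigwedge_{i=1}^{m}\Diamond\pi_i$.
For $\F_m^n$ with $n\geq0$, take
\[
\pi_0\ \wedge\ \Box\bigvee_{i=1}^{m}\pi_i\ \wedge\ \bigwedge_{i=1}^{m}\Diamond\pi_i\ \wedge\bigwedge_{i=m+1}^{m+n}\Diamond\Diamond\pi_i .
\]
Making each $p_i$ true at $i$ only, we see that $\psi_{\P}$ is satisfiable in $\P$.
By Lemma~\ref{l:patterns}(1), it is satisfiable wherever $\P$ occurs.
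Conversely, suppose $\psi_{\P}$ is true at $s$.
Then $|R(s)|\geq m$.
If $n\geq0$, then the first two conjuncts make $s$ irreflexive, and the second and the fourth give $|C(s)\setminus R(s)|\geq n$.
By (O1), $\P$ occurs.
\end{proof}

\paragraph{Euclidean modal logics}
A {\it Euclidean modal logic}\/ is a normal modal logic $\L$ containing $\Diamond p\rightarrow\Box\Diamond p$; we do not need to assume consistency.
Let $\Fr(\L)$ be the class of frames validating $\L$, and $\Th(\Fr(\L))$ the set of sentences true in all of them.
Let
\[
\SL=\{(m,n):\ m\geq1,\ n\geq-1,\ \F_m^n\models\L\},\qquad
\TL=\{(m,n)\in\SL:\ m,n\geq2\}.
\]
In the notation of~\cite{BT}, $\TL$ is $\SL\setminus((\{1\}\times\mathbf{N}^-)\cup(\mathbf{N}^+\times\{-1,0,1\}))$.

\begin{lemma}\label{l:logic}
Let $\L$ be a Euclidean modal logic.
\begin{enumerate}
\item A Euclidean frame is in $\Fr(\L)$ if and only if all patterns occurring in it are.
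\item $\SL$ is downward closed for the componentwise order.
\item $\TL$ is infinite if and only if $\Fr(\L)$ contains all $\F_2^n$ or contains all $\F_m^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~(1) follows from Lemma~\ref{l:patterns}, and (2) from (1) and (O1).
Item~(3) follows from (2), since $\TL$ is infinite exactly when it is unbounded in one of the two coordinates.
\end{proof}

\section{Model Theory of Classical First-Order Logic}\label{s:fol}

In this section, we shrink frames without changing the truth of sentences of a given quantifier depth.

\paragraph{Automorphisms}
Our only tool is a bounded form of the automorphism test of Tarski and Vaught~\cite{TarskiVaught}.

\begin{lemma}\label{l:auto}
Let $\G$ be a subframe of $\F$.
Suppose that, for every set $Y$ of fewer than $q$ points of $\G$ and every point $t$ of $\F$ outside $\G$, some automorphism of $\F$ fixes $Y$ pointwise and moves $t$ into $\G$.
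Then $\G\equiv_q\F$.
\end{lemma}
\begin{proof}
Consider the formulas whose quantifier depth and number of free variables add up to at most $q$.
We show by induction that $\F$ and $\G$ agree on them for all parameters in $\G$.
The only non-trivial step is that of a formula $\exists y\,B$ true in $\F$.
It has fewer than $q$ parameters, so an automorphism fixing them moves a witness into $\G$.
By the induction hypothesis, the image is a witness in $\G$.
\end{proof}

\paragraph{Small frames}
The colouring below is a tree-model in the sense of~\cite{Shrub}, adapted to directed and possibly infinite structures.
Discarding surplus isomorphic subtrees is folklore; see~\cite{GajarskyHlineny}.

\begin{proposition}\label{p:small}
Let $\L$ be a Euclidean modal logic with $\TL$ finite.
There is a polynomial $p$ such that, for all $q\geq2$ and all $\F$ in $\Fr(\L)$, some $\G$ in $\Fr(\L)$ has at most $2^{p(q)}$ points and satisfies $\G\equiv_q\F$.
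\end{proposition}
\begin{proof}
Fix $k\geq3$ such that $m+n\leq k$ for all $(m,n)\in\TL$.
Let $\F=(W,R)$ be in $\Fr(\L)$.
If $s$ is irreflexive and $|C(s)|>k$, then $R(s)$ is a singleton or misses at most one point of $C(s)$.
Otherwise, by (O1), some $\F_m^n$ with $m,n\geq2$ and $m+n=k+1$ would occur in $\F$, and $(m,n)$ would be in $\TL$ by Lemma~\ref{l:logic}(1).

\smallskip\noindent
{\bf Colouring.}
We colour each galaxy and partition it into {\it blocks}.
Let $C$ be the set of its reflexive points.
\begin{itemize}
\item If $|C|\leq k$, then give the points of $C$ distinct colours in $\{1,\ldots,k\}$, and colour each irreflexive point with the set of colours of its successors.
All blocks are singletons.
\item If $|C|>k$, then give all points of $C$ the colour $1$.
Colour an irreflexive point $s$ with $\emptyset$ if $R(s)$ is a singleton, and with $\{1\}$ otherwise.
The block of $t\in C$ consists of $t$ and of all $s$ such that $R(s)=\{t\}$ or $R(s)=C\setminus\{t\}$.
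These blocks are disjoint because $|C|>2$.
The remaining points see all of $C$ and form singleton blocks.
\end{itemize}
There are $c_0=k+2^k$ possible colours: numbers for reflexive points and sets for irreflexive points.
In both cases, for $s$ irreflexive and $t$ reflexive in the same galaxy,
\begin{quote}
$sRt$ if and only if exactly one of the following holds: the colour of $t$ belongs to the colour of $s$; the points $s$ and $t$ share a block.
\end{quote}
Any other pair is in $R$ if and only if it consists of reflexive points of the same galaxy.
Consequently,
\begin{quote}
$(\ast)$ whether $sRt$ depends only on the colours of $s$ and $t$, on whether they share a block, and on whether they share a galaxy.
\end{quote}

\noindent
{\bf Pruning.}
Call the singletons, the blocks, the galaxies and $W$ the {\it classes}\/ of levels $0$, $1$, $2$ and $3$.
When points are deleted, we keep the colours and restrict the classes to the remaining points, so $(\ast)$ stays true.
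Two classes of the same level $i\leq2$ have the same {\it type}\/ if some bijection between them preserves colours and, in both directions, the relation of sharing a block.

For $i=0,1,2$ in turn, do the following: inside each class of level $i+1$, keep $q$ classes of level $i$ of each type (all of them if there are fewer) and delete the others.

Each round satisfies the hypothesis of Lemma~\ref{l:auto}.
Indeed, let $Y$ be a set of fewer than $q$ kept points, and let $t$ lie in a deleted class $D$ of level $i$.
In the class of level $i+1$ containing $D$, we kept $q$ classes of the type of $D$.
One of them, $D'$, is disjoint from $Y$.
Exchange $D$ and $D'$ along a bijection witnessing their common type, and fix all other points.
This permutation respects colours, blocks and galaxies.
By $(\ast)$, it is an automorphism of the frame as it stood before the round.
Hence, the final frame $\G$ satisfies $\G\equiv_q\F$.

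Being a subframe of $\F$, the frame $\G$ is Euclidean, and every flower occurring in it occurs in $\F$.
If $\G$ has a dead end, then so has $\F$, because $q\geq2$.
By Lemma~\ref{l:logic}(1), $\G$ is in $\Fr(\L)$.

\smallskip\noindent
{\bf Counting.}
In $\G$, the type of a block is determined by how many points of each colour it has, and the type of a galaxy by how many blocks of each type it has.
These numbers are at most $q$.
Hence, there are at most $c_1=(q+1)^{c_0}$ types of blocks and at most $c_2=(q+1)^{c_1}$ types of galaxies, and $\G$ has at most $(qc_0)(qc_1)(qc_2)$ points.
Since $c_0$ depends only on $\L$, the logarithm of this number is bounded by a polynomial in $q$.
\end{proof}

\section{Definability problems}\label{s:def}

In this section, we reduce modal definability and correspondence to membership in $\Th(\Fr(\L))$.

For every pattern $\P$, let $O_{\P}$ be the sentence saying that $\P$ occurs.
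For the isolated point, it is $\exists x\forall y\,\neg\R(x,y)$.
For a flower, it asserts the existence of distinct points related exactly as in $\P$.
For a modal formula or a sentence $E$, let
\[
E^{\circ}=\bigwedge\{\neg O_{\P}:\ \P\mbox{ is a pattern with at most }b(E)\mbox{ points and }\P\not\models E\},
\]
the empty conjunction being $\forall x\,(x=x)$.
There are ${\mathcal O}(b(E)^2)$ patterns to consider, and each can be tested against $E$ by brute force.
Hence, $E^{\circ}$ has polynomial length and is computable in exponential time.

\begin{proposition}\label{p:test}
Let $\L$ be a Euclidean modal logic, $\varphi$ a modal formula and $A$ a sentence.
\begin{enumerate}
\item $\varphi$ and $A$ correspond in $\Fr(\L)$ if and only if $A\leftrightarrow\varphi^{\circ}$ is in $\Th(\Fr(\L))$.
\item $A$ is modally definable in $\Fr(\L)$ if and only if $A\leftrightarrow A^{\circ}$ is in $\Th(\Fr(\L))$.
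\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{l:patterns}, $\varphi$ and $\varphi^{\circ}$ hold in the same Euclidean frames.

(2) By Lemma~\ref{l:formulas}, $\neg O_{\P}$ corresponds to $\neg\psi_{\P}$ over Euclidean frames.
Hence, $A^{\circ}$ is modally definable, which gives the implication from right to left.
Conversely, suppose that $A$ corresponds to a modal formula $\chi$ in $\Fr(\L)$, and let $\F$ be in $\Fr(\L)$.

If $\F\models A$, then $\F$ validates $\L$ and $\chi$.
By Lemma~\ref{l:patterns}(1), so does every pattern occurring in $\F$.
All these patterns therefore satisfy $A$, and $\F\models A^{\circ}$.

If $\F\not\models A$, then $\F\not\models\chi$, so $\F_s\not\models\chi$ for some $s$.
Since $\F_s$ is in $\Fr(\L)$, we get $\F_s\not\models A$.
Let $q=\size(A)$.
Let $X$ consist of $s$, of $q$ points of $R(s)$ and of $q$ points of $C(s)\setminus R(s)$, taking all points of a set when it has fewer.
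Every transposition inside either of these two sets is an automorphism of $\F_s$.
Hence, $\F|X\equiv_q\F_s$ by Lemma~\ref{l:auto}, and $\F|X\not\models A$.
Since $|X|\leq b(A)$, it follows from (O2) that $\F\not\models A^{\circ}$.
\end{proof}

\section{Interpretation of graphs}\label{s:graphs}

In this section, we use the familiar coding of a graph by its incidence structure.
Producing a sentence that is either valid or violates a preservation law is the idea behind the stable classes of~\cite{BT2017}.
Here, a disjoint union of two copies is enough.

\begin{proposition}\label{p:graphs}
Let $\L$ be a Euclidean modal logic with $\TL$ infinite.
Modal definability and correspondence in $\Fr(\L)$ are undecidable.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:logic}(3), $\Fr(\L)$ contains (a)~all $\F_2^n$, or (b)~all $\F_m^2$.
Fix a case that holds.

Let $H$ be a graph with vertex set $V$, where $|V|\geq3$.
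Let $\F_H$ be the Euclidean frame made of the cluster $V$ and, for each edge $\{u,v\}$, of a new irreflexive point.
The set of successors of this point is $\{u,v\}$ in case~(a) and $V\setminus\{u,v\}$ in case~(b).
This frame has no dead end.
By (O1), every flower occurring in it occurs in some $\F_2^n$ in case~(a), and in some $\F_m^2$ in case~(b).
By Lemma~\ref{l:logic}(1), $\F_H$ is in $\Fr(\L)$.

Let $I(z,x)$ be $\R(z,x)$ in case~(a) and $\neg\R(z,x)$ in case~(b).
In any frame with reflexive points, the formula
\[
x\neq y\ \wedge\ \exists z\,(\neg\R(z,z)\wedge I(z,x)\wedge I(z,y))
\]
defines a graph on these points.
In $\F_H$, it defines $H$.
Given a sentence $B$, substitute this formula for $\R$ in $B$ and restrict the quantifiers of $B$ to reflexive points.
The resulting sentence $B^*$ says that the defined graph satisfies $B$.
Let $U$ say that there are at least $3$ reflexive points and that any two reflexive points are related.
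Put
\[
A_B=\neg(U\wedge B^*).
\]

If no graph with at least $3$ vertices satisfies $B$, then $A_B$ is true in all frames, so it corresponds to $\top$.
If such a graph $H$ satisfies $B$, then $\F_H\not\models A_B$.
However, the disjoint union of two copies of $\F_H$ falsifies $U$, so it satisfies $A_B$.
By (F1), these two frames validate the same modal formulas, and both are in $\Fr(\L)$.
Hence, no modal formula corresponds to $A_B$ in $\Fr(\L)$.

Thus, an algorithm for either problem, applied to $A_B$ or to the pair $(\top,A_B)$, would contradict (F2).
\end{proof}

\section{Computability of modal definability}\label{s:main}

In this section, we assemble the results above.
The following statement contains Theorems~1 and~2 of~\cite{BT}.

\begin{theorem}\label{t:main}
Let $\L$ be a Euclidean modal logic.
If $\TL$ is infinite, then the modal definability problem and the correspondence problem in $\Fr(\L)$ are undecidable.
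If $\TL$ is finite, then both are in $\coNEXPTIME$, and hence in $\EXPSPACE$.
\end{theorem}
\begin{proof}
The first claim is Proposition~\ref{p:graphs}.
Suppose $\TL$ is finite.

By Lemma~\ref{l:logic}(2), $\SL$ is the union of $\TL$ and of initial segments of the four lines $m=1$, $n=-1$, $n=0$ and $n=1$.
Each segment is finite or is the whole line.
Since $\L$ is fixed, this finite description can be built into an algorithm, together with one bit telling whether the isolated point validates $\L$.
By (F1), a finite frame $\G$ is in $\Fr(\L)$ if and only if it is Euclidean and each $\G_s$, which is a copy of a pattern, validates $\L$.
This can therefore be tested in polynomial time.

Let $B$ be a sentence of length $\ell$.
By Proposition~\ref{p:small}, if $B$ fails in some frame of $\Fr(\L)$, then it fails in one with at most $N=2^{p(\ell)}$ points.
We can guess a frame of this size, test that it is in $\Fr(\L)$, and evaluate $B$ in it, all in time $N^{{\mathcal O}(\ell)}=2^{{\mathcal O}(\ell\,p(\ell))}$.
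Hence, $\Th(\Fr(\L))$ is in $\coNEXPTIME$.
The sentences $A\leftrightarrow A^{\circ}$ and $A\leftrightarrow\varphi^{\circ}$ have polynomial length and are computable in exponential time, so the second claim follows from Proposition~\ref{p:test}.
\end{proof}

Let $\K5\oplus\varphi$ be the least Euclidean modal logic containing $\varphi$.
The following problem is shown to be in $\NEXPTIME$ in~\cite[Corollaries~1 and~2]{BT}.

\begin{corollary}
The following decision problem is $\NP$-complete:
\begin{description}
\item[input:] a modal formula $\varphi$,
\item[output:] whether modal definability (equivalently, correspondence) in $\Fr(\K5\oplus\varphi)$ is decidable.
\end{description}
\end{corollary}
\begin{proof}
By Theorem~\ref{t:main} and Lemma~\ref{l:logic}(3), the answer is positive if and only if $\varphi$ fails in some $\F_2^n$ and in some $\F_m^2$.
Let $r=b(\varphi)$.
By (O1), a pattern with at most $r$ points that occurs in some $\F_2^n$ occurs in $\F_2^r$, and likewise for $\F_m^2$ and $\F_r^2$.
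By Lemma~\ref{l:patterns}, the answer is therefore positive if and only if $\F_2^r\not\models\varphi$ and $\F_r^2\not\models\varphi$.
Two valuations certify this, so the problem is in $\NP$.
For hardness, let $\beta$ be a Boolean formula.
Since flowers have no dead end, the answer for $\neg\beta\vee\Box\bot$ is positive if and only if $\beta$ is satisfiable.
\end{proof}

\section{Conclusion}

We have derived the dichotomy of Balbiani and Tinchev from the fact that, over Euclidean frames, a modal formula amounts to a finite list of forbidden patterns.
The proof also accounts for the threshold $m,n\geq2$.
A point that singles out one element of a large cluster can be placed in the block of that element, whereas a point that singles out two elements can serve as an edge.

It is asked in~\cite{BT} whether the two problems are $\EXPSPACE$-hard when they are decidable.
By Theorem~\ref{t:main}, they are not, unless $\NEXPTIME=\EXPSPACE$.
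We have not determined their exact complexity as a function of $\L$.
For which Euclidean modal logics are they in $\PSPACE$, and for which are they $\coNEXPTIME$-complete?

\end{document}
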